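\documentclass[10pt]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{GPRC}{Generalized Property R Conjecture}
\newtheorem*{SGPRC}{Stable Generalized Property R Conjecture}
\newtheorem*{thmMain}{Theorem~\ref{thm:main}}
\newtheorem*{thmUnique}{Theorem~\ref{thm:unique}}
\newtheorem*{thmFill}{Theorem~\ref{thm:filling}}
\newtheorem*{thmTwo}{Theorem~\ref{thm:genusTwo}}
\newtheorem*{thmKan}{Theorem~\ref{thm:kanenobu}}
\theoremstyle{definition}
\newtheorem*{dfs*}{Definitions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\x}{\times}
\newcommand{\T}{\mathcal{T}}

\title{Stable Property 2R for twisted band sums}
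\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a fibered knot that is a band sum of two unknots, and let $K_n$ be the result of adding $n$ full twists to the band. We prove that for all but finitely many $n$, the Stable Generalized Property R Conjecture holds for every two-component link that contains $K_n$. There is no restriction on the genus of $K$ or on the second component. The main step is to show, using $L^2$-signatures, that the closed monodromy of $K_n$ extends over exactly one handlebody. For infinitely many Kanenobu knots we prove the conjecture without stabilization.
\end{abstract}

\tableofcontents

\section{Introduction}

Gabai's Property R theorem says that the unknot is the only knot in $S^3$ with a surgery to $S^1\x S^2$ \cite{Gab}. An $r$-component framed link in $S^3$ is called an \textit{R-link} if surgery on it gives $\#^r(S^1\x S^2)$. Its framings and linking numbers are then all zero. Handleslides take R-links to R-links, and Problem 1.82 of \cite{Kir} proposes that this accounts for all examples.

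\begin{GPRC}
Every R-link can be converted to an unlink by handleslides.
\end{GPRC}

\noindent Two framed links are \textit{stably equivalent} if they become related by handleslides after a split zero-framed unlink is added to each.

\begin{SGPRC}
Every R-link is stably equivalent to an unlink.
\end{SGPRC}

\noindent Either conjecture implies that every homotopy $4$-sphere built without $1$-handles is standard. Both are open for links of two components. Following \cite{GST}, a knot $K$ has \textit{Property 2R} if the first conjecture holds for all two-component R-links having $K$ as a component. It has \textit{Stable Property 2R} if the second one does. These properties have content only when $K$ occurs in some two-component R-link.

\subsection{Statement of results}

Gompf, Scharlemann and Thompson proved that the unknot has Property 2R and that a counterexample of least genus is not fibered. They also gave evidence that the square knot is a counterexample \cite{GST}. Meier and Zupan showed that a two-component R-link containing $T_{p,q}\#T_{-p,q}$ gives the standard $4$-sphere, by an argument that adds cancelling Hopf pairs as well as unknots \cite{MZ}. Other positive results concern links of small tunnel number \cite{MSZ} and particular links in the families of \cite{GST,MZ}; see \cite{DPY,Diao}. We treat all second components at once, for a large class of first components.

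Let $K\cup C$ be an R-link in which $C$ is unknotted. Then $1/n$ surgery on $C$ returns $S^3$ and takes $K$ to a knot $K_n$. We call $\{K_n\}_{n\in\Z}$ the \textit{twist family} of $K\cup C$. Each $K_n$ forms an R-link with the core of the surgery.

The basic example is a band sum $K$ of the two-component unlink, with $C$ a small circle around the band. By the light bulb trick, zero surgery on $C$ turns $K$ into an unknot in a ball \cite{Tho}, so $K\cup C$ is an R-link. In this case $K_n$ is obtained by adding $n$ full twists to the band.

\begin{thm}\label{thm:main}
Let $K\cup C$ be an R-link where $K$ is a nontrivial fibered knot and $C$ is unknotted. For all but finitely many $n$, the knot $K_n$ in its twist family has Stable Property 2R.
\end{thm}

\begin{cor}\label{cor:sphere}
For all but finitely many $n$, the following holds. If a homotopy $4$-sphere has a handle decomposition with one $0$-handle, no $1$-handles, and two $2$-handles, one of which is attached along $K_n$, then it is diffeomorphic to $S^4$.
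\end{cor}

\begin{rem}
If $B$ is a fibered two-bridge knot, then $B\#-B$ is a fibered band sum of two unknots, so Theorem~\ref{thm:main} applies to knots of arbitrarily large genus. The knots $K_n$ coming from a nontrivial band are pairwise distinct, although they have the same knot Floer homology \cite{HW,Wang}.
\end{rem}

The zero surgery on $K_n$ is a bundle over the circle with closed fiber, and its monodromy is the \textit{closed monodromy} of $K_n$. The closed monodromy of a fibered ribbon knot extends over a handlebody \cite{CG83}. Finiteness theorems for minimal compressions of a given monodromy are proved in \cite{CL,AR}. We deduce Theorem~\ref{thm:main} from a uniqueness theorem.

\begin{thm}\label{thm:unique}
In the setting of Theorem~\ref{thm:main}, for all but finitely many $n$ the closed monodromy of $K_n$ extends over exactly one handlebody.
\end{thm}

\begin{rem}
Exceptional values of $n$ do occur in Theorem~\ref{thm:unique}. The square knot is a band sum of two unknots, and its closed monodromy extends over infinitely many handlebodies \cite{MZ}.
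\end{rem}

Theorem~\ref{thm:unique} in turn comes from a statement about arbitrary Dehn fillings, proved in section~\ref{subsec:filling}.

\begin{thm}\label{thm:filling}
Let $X$ be a compact connected oriented $3$-manifold with torus boundary, let $\mu,\lambda$ be a basis of $H_1(\partial X)$, and let $Y_n$ be the filling of $X$ along $\mu+n\lambda$. There is a constant $A$ with the following property. Suppose that $Y_n$ bounds a compact connected oriented $4$-manifold $W$ that is homotopy equivalent to a finite complex with $b$ two-cells. If $|n|>A+6b$, then $\lambda$ has finite order in $\pi_1(W)$.
\end{thm}

In genus two we can control the links themselves, and not only their stable equivalence classes. The next two results are proved in section~\ref{sec:genusTwo}.

\begin{thm}\label{thm:genusTwo}
In the setting of Theorem~\ref{thm:main}, suppose that $K$ has genus two. For all but finitely many $n$, there are at most two R-links $K_n\cup J$ with two components, up to isotopy and slides of $J$ over $K_n$.
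\end{thm}

\begin{thm}\label{thm:kanenobu}
Let $K_{p,q}$ be the Kanenobu knot with $p$ and $q$ full twists in its two twist regions \cite{Kan}. For each $q$, the knot $K_{p,q}$ has Property 2R for all but finitely many $p$.
\end{thm}

\begin{rem}
These results do not settle either conjecture for all two-component links. In particular, they say nothing about the square knot. Theorem~\ref{thm:filling} does not require a fibration, but our passage from the fundamental group to handleslides does. We do not know whether Theorem~\ref{thm:main} holds when $K$ is not fibered.
\end{rem}

\subsection{Outline of the arguments}

Let $Y_n$ be the zero surgery on $K_n$, and let $K_n\cup J$ be an R-link. A theorem of Scharlemann and Thompson, proved with sutured manifolds, places $J$ on a fiber of $Y_n$. The curve $J$ then determines a handlebody $H_J$ over which the monodromy extends, and $H_J$ determines the stable equivalence class of the link. This reduction is due to Meier and Zupan \cite{MZ}, and we give a short proof in section~\ref{subsec:cut}. The twisting circle gives one such handlebody $H_C$, and its link slides to the unlink. So it is enough to show that $H_J=H_C$.

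The mapping torus $W$ of the extension over $H_J$ is a $4$-manifold with boundary $Y_n$ and torsion-free fundamental group. Its $L^2$-signature defect is bounded in terms of the genus alone. If the twisting circle is nontrivial in $\pi_1(W)$, then the twisting contributes about $n/3$ to this defect. The contribution of the rest of $Y_n$ is bounded, by the Cheeger--Gromov inequality. It matters here that this inequality is uniform over all groups, since $\pi_1(W)$ may vary with $n$ and $J$. For large $|n|$ the twisting circle must therefore be trivial in $\pi_1(W)$, and Dehn's lemma gives $H_J=H_C$. The idea of playing a large local contribution against the Cheeger--Gromov bound is due to Cochran and Teichner \cite{CT}; see also \cite{Cha}.

In genus two, $J$ bounds a disc in $H_J$ that is disjoint from its image under the monodromy. The nonseparating discs of a genus two handlebody are organized by a tree, and a count along the axis of the monodromy leaves room for at most two orbits of such discs. For a Kanenobu knot, the two twisting circles supply both.

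\section{R-links and surface bundles}

We first recall how handleslides are described by isotopies in a surgered manifold. In section~\ref{subsec:cut} we associate a handlebody to a two-component R-link with a fibered component.

\subsection{Preliminaries}

If $L$ is a framed link in a $3$-manifold $Y$, we write $Y(L)$ for the result of surgery on $L$. Curves on a surface are always framed by that surface. We use the following standard fact throughout; see for example \cite{GST}.

\begin{lem}\label{lem:slide}
Let $L$ be a framed link in $S^3$, and let $L'$ and $L''$ be framed links in its exterior that are isotopic as framed links in $S^3(L)$. Then $L\cup L'$ can be converted to $L\cup L''$ by isotopy and slides over components of $L$.
\end{lem}

\noindent Indeed, a generic isotopy crosses the cores of the surgery solid tori finitely many times, and each crossing is a slide. In particular, if $Y$ is the zero surgery on a knot $K$, then a framed link $L\subset Y$ determines a framed link $K\cup L\subset S^3$ up to slides over $K$.

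\begin{dfs*}
A \textit{partner} of $K$ is a framed knot $J$ in the zero surgery $Y$ on $K$ such that $Y(J)\cong\#^2(S^1\x S^2)$. Equivalently, $K\cup J$ is an R-link. A partner is null-homologous and has the Seifert framing.

Let $F$ be a closed oriented surface of genus $g$. A \textit{cut system} $\Delta\subset F$ consists of $g$ disjoint simple closed curves with connected complement. It determines a handlebody $H(\Delta)$ with boundary $F$ in which the curves bound discs. A \textit{meridian} of a handlebody is an essential simple closed curve on its boundary that bounds a disc in it. Two handlebodies with boundary $F$ are regarded as equal when they have the same meridians.
\end{dfs*}

Any two cut systems that determine the same handlebody are related by isotopies and slides within $F$. We also need the following two theorems.

\begin{thm}[\cite{GST}]\label{thm:GST}
The unknot has Property 2R.
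\end{thm}

\begin{thm}[Corollary 4.2 of \cite{ST}]\label{thm:ST}
Let $M$ be a compact orientable $3$-manifold that fibers over the circle, and suppose that a surgery on a knot $J\subset M$ is reducible. Then at least one of the following holds:
\begin{enumerate}[itemsep=-0.5ex]
\item $J$ has nonzero winding number around the circle;
\item $J$ lies in a ball;
\item $J$ is cabled, and the surgery slope is that of the cabling annulus;
\item $J$ is isotopic into a fiber, and the fiber determines the surgery slope.
\end{enumerate}
\end{thm}

\subsection{The handlebody of a partner}\label{subsec:cut}

In this subsection, $K$ is a knot whose zero surgery $Y$ is the mapping torus of a diffeomorphism $\varphi\colon F\to F$, where $F$ is closed and has genus $g\ge1$.

\begin{lem}\label{lem:fiber}
Every partner of $K$ is isotopic, as a framed knot, to an essential curve on $F$.
\end{lem}
\begin{proof}
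Apply Theorem~\ref{thm:ST} to a partner $J$. The first case does not occur because $J$ is null-homologous. In the second case $Y$ would be a connected summand of $Y(J)$, and in the third case a nontrivial lens space would be. Both are impossible because $\pi_1(Y(J))$ is free. So $J$ is isotopic to a curve on $F$, which is essential since it does not lie in a ball.
\end{proof}

Parts (1)--(3) of the next proposition are due to Meier and Zupan \cite{MZ}. We include a proof because we also need (4).

\begin{prop}\label{prop:cut}
Let $J\subset F$ be a partner of $K$. There is a cut system $\Delta\subset F$ such that
\begin{enumerate}[itemsep=-0.5ex]
\item[(1)] $J$ is a meridian of $H(\Delta)$;
\item[(2)] $K\cup J$ is stably equivalent to $K\cup\Delta$;
\item[(3)] $\varphi$ extends over $H(\Delta)$;
\item[(4)] each component of $\Delta$ lies in the normal closure of $J$ in $\pi_1(Y)$.
\end{enumerate}
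\end{prop}
\begin{proof}
Push $J$ slightly off $F$, so that $F$ survives in $Y(J)$. The copy $\delta_1\subset F$ of $J$ bounds a compressing disc for $F$ in $Y(J)$. Compress $F$ along this disc. Since $\pi_1(Y(J))$ is free, the loop theorem lets us continue to compress until only spheres remain. Each compression adds two discs to the surface, and we choose the boundary of every later compressing disc to miss them. The boundaries $\delta_1,\dots,\delta_r$ of the compressing discs then form a multicurve $\Gamma\subset F$ that cuts $F$ into planar pieces.

Up to a small isotopy in $F$, the curves $\delta_i$ bound disjoint discs in the final union of spheres, and these discs induce the same framings as $F$. Thus $\Gamma$ is a zero-framed unlink in $Y(J)$. By Lemma~\ref{lem:slide}, the link $K\cup J\cup\Gamma$ slides to the split union of $K\cup J$ and an $r$-component unlink.

The dual graph of $\Gamma$ in $F$ has first Betti number $g$, because the complementary pieces are planar. The edges outside a spanning tree give a cut system $\Delta\subset\Gamma$. Move $J$ back onto $F$, parallel to $\delta_1$. It is disjoint from $\Delta$, which proves (1).

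The manifold $Y(\Delta)$ is obtained by cutting $Y$ along $F$, attaching $2$-handles along both copies of $\Delta$, and gluing together the two resulting boundary spheres. The curves of $J\cup(\Gamma\setminus\Delta)$ lie on the glued sphere, so they form a zero-framed unlink in $Y(\Delta)$. Hence $K\cup J\cup\Gamma$ also slides to the split union of $K\cup\Delta$ and an unlink with $r+1-g$ components. This proves (2).

By uniqueness of prime decompositions, $Y(\Delta)\cong\#^{g+1}(S^1\x S^2)$. The description of $Y(\Delta)$ above shows that it is $(S^1\x S^2)\#Z$, where $Z$ has Heegaard diagram $(F,\Delta,\varphi(\Delta))$. So $\pi_1(Z)$ is free of rank $g$. It is also the quotient of the rank $g$ free group $\pi_1(H(\Delta))$ by the curves $\varphi(\Delta)$. Finitely generated free groups are Hopfian, so these curves are null-homotopic in $H(\Delta)$. By Dehn's lemma they are meridians, which proves (3).

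Finally, the homomorphism $\pi_1(Y\setminus J)\to\pi_1(Y)/\langle\!\langle J\rangle\!\rangle$ kills every longitude of $J$, so it factors through $\pi_1(Y(J))$. The components of $\Delta$ bound discs in $Y(J)$, which proves (4).
\end{proof}

If $\varphi$ extends over a handlebody $H$, let $W_H$ be the mapping torus of an extension. It is a compact oriented $4$-manifold with boundary $Y$, and it is homotopy equivalent to a $2$-complex with $g$ two-cells. Its fundamental group $\pi_1(H)\rtimes\Z$ is torsion-free.

\begin{cor}\label{cor:equal}
Let $J$ and $\Delta$ be as in Proposition~\ref{prop:cut}. If $\varphi$ extends over a handlebody $H$, and $J$ is null-homotopic in $W_H$, then $H=H(\Delta)$.
\end{cor}
\begin{proof}
By part (4), the components of $\Delta$ are null-homotopic in $W_H$. Since $\pi_1(H)$ injects into $\pi_1(W_H)$, they are null-homotopic in $H$. By Dehn's lemma they are meridians of $H$.
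\end{proof}

\section{\texorpdfstring{$L^2$}{L2}-signatures and twisting}

After listing the properties of the $\rho$-invariant that we need, we compute it for circle bundles over the torus in section~\ref{subsec:model}. We compare a general sequence of fillings with this model in section~\ref{subsec:filling}, and we prove the main theorems in section~\ref{subsec:proofs}.

\subsection{Preliminaries}

To a closed connected oriented $3$-manifold $M$ and a homomorphism $f$ from $\pi_1(M)$ to a countable group $G$, Cheeger and Gromov associate a real number $\rho(M,f)$. We use the following facts, for which see \cite{CT,Cha}.

\begin{enumerate}
\item[($\rho1$)] Let $V$ be a compact connected oriented $4$-manifold with a homomorphism $\pi_1(V)\to G$. The sum of the $\rho$-invariants of the components of $\partial V$ is $\sigma^{(2)}_G(V)-\sigma(V)$, the difference between the $L^2$-signature and the ordinary signature.
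\item[($\rho2$)] Composing $f$ with an injective homomorphism does not change $\rho(M,f)$. Reversing the orientation of $M$ changes its sign.
\item[($\rho3$)] There is a constant $B(M)$ such that $|\rho(M,f)|\le B(M)$ for all $G$ and $f$ \cite{ChG85}.
\end{enumerate}

Let $\partial_0V$ be a union of components of $\partial V$, possibly empty. The intersection form of $V$, with ordinary or von Neumann coefficients, factors through $H_2(V,\partial_0V)$. This gives one further property.

\begin{enumerate}
\item[($\rho4$)] If $(V,\partial_0V)$ is homotopy equivalent to a finite relative complex with $b$ two-cells, then $|\sigma^{(2)}_G(V)-\sigma(V)|\le 2b$.
\end{enumerate}

\subsection{The circle bundle model computation}\label{subsec:model}

Let $N_n$ be the circle bundle over the torus with Euler number $n$. Up to orientation, it is also the torus bundle over the circle whose monodromy is the $n$th power of a Dehn twist. The next lemma is an $L^2$ version of a classical computation of Meyer \cite{Mey} and Atiyah \cite{At}.

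\begin{lem}\label{lem:model}
Let $\mathrm{id}$ denote the identity of $\pi_1(N_n)$. For $n\ne0$,
\[
|\rho(N_n,\mathrm{id})|=\left|\frac{|n|}{3}-1\right|.
\]
\end{lem}
\begin{proof}
By ($\rho2$) we may assume that $n\ge1$. Let $\tau$ and $\tau'$ be right-handed Dehn twists on the torus along two curves that meet once. Since $(\tau\tau')^6=1$, the inverse of $\tau$ is a product $w$ of eleven right-handed twists. The relation $\tau^nw^n=1$ defines a genus one Lefschetz fibration over $S^2$ with $12n$ singular fibers. Its total space is the elliptic surface $E(n)$, which has signature $-8n$ \cite{GS}.

Remove the preimage of a disc containing the first $n$ critical values. This piece is obtained from $T^2\x D^2$ by attaching $2$-handles along $n$ parallel vanishing cycles. Its second homology is generated by the fiber and a chain of $n-1$ spheres of square $-2$, so its signature is $-(n-1)$. Remove also a fibered neighborhood of each of the other $11n$ singular fibers. Each of these has signature zero. What remains is a torus bundle $V$ over a planar surface, and Novikov additivity gives
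\[
\sigma(V)=-8n+(n-1)=-7n-1.
\]

The manifold $V$ is aspherical, and $G=\pi_1(V)$ has the infinite amenable normal subgroup $\Z^2$. Its $L^2$-Betti numbers therefore vanish \cite{ChG86}, so $\sigma^{(2)}_G(V)=0$. Each component of $\partial V$ is $\pi_1$-injective. Let $\rho_k$ be the invariant, for the identity homomorphism, of the mapping torus of $\tau^k$, with the orientation that it has as a boundary component in this construction. By ($\rho1$) and ($\rho2$),
\[
\rho_n+11n\,\rho_1=7n+1.
\]
Setting $n=1$ gives $\rho_1=2/3$. Hence $\rho_n=1-n/3$.
\end{proof}

\subsection{Long Dehn fillings}\label{subsec:filling}

\begin{thmFill}
Let $X$ be a compact connected oriented $3$-manifold with torus boundary, let $\mu,\lambda$ be a basis of $H_1(\partial X)$, and let $Y_n$ be the filling of $X$ along $\mu+n\lambda$. There is a constant $A$ with the following property. Suppose that $Y_n$ bounds a compact connected oriented $4$-manifold $W$ that is homotopy equivalent to a finite complex with $b$ two-cells. If $|n|>A+6b$, then $\lambda$ has finite order in $\pi_1(W)$.
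\end{thmFill}
\begin{proof}
Let $\Sigma$ be a torus with an open disc removed, and let $P=\Sigma\x S^1$. Identify $\partial P$ with $\partial X$ so that $\partial\Sigma$ corresponds to $\mu$ and the circle factor corresponds to $\lambda$. The closed manifold $M=X\cup P$ does not depend on $n$. Set $A=3B(M)+9$.

The filling of $P$ along $\mu+n\lambda$ is $N_n$, up to orientation. In both $Y_n$ and $N_n$, the core of the filling solid torus is homotopic to $\lambda$, since $\lambda$ meets the filling slope once. In $N_n$ the curve $\lambda$ is the circle fiber, which has infinite order in $\pi_1(N_n)$.

The identification of $\partial X$ with $\partial P$ extends over the two filling solid tori. Use this extension to glue $Y_n\x[0,1]$ to $N_n\x[0,1]$ along the copies of the solid tori at height $1$. The result is an oriented $4$-manifold $V$ whose boundary components are $Y_n$, $N_n$ and $M$. Up to homotopy, $V$ is obtained from $Y_n\amalg N_n$ by attaching an annulus along the two cores. So $(V,Y_n\amalg N_n)$ has a relative cell structure with one $1$-cell and one $2$-cell, and $\pi_1(V)$ is the quotient of $\pi_1(Y_n)*\pi_1(N_n)$ that identifies the two copies of $\lambda$.

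Suppose that $n\ne0$ and that $\lambda$ has infinite order in $\pi_1(W)$. Form the amalgamated product
\[
G=\pi_1(W)*_{\langle\lambda\rangle}\pi_1(N_n).
\]
The amalgamated subgroup is infinite cyclic in both factors, so both factors inject into $G$. The maps $\pi_1(Y_n)\to\pi_1(W)\to G$ and $\pi_1(N_n)\to G$ define a homomorphism $\pi_1(V)\to G$. Write $\rho(Y_n)$, $\rho(N_n)$ and $\rho(M)$ for the invariants of its restrictions to the boundary components.

Applying ($\rho1$) and ($\rho4$) to $V$ gives
\[
|\rho(N_n)|\le|\rho(Y_n)|+|\rho(M)|+2.
\]
Applying them to $W$ gives $|\rho(Y_n)|\le2b$. By ($\rho3$) we have $|\rho(M)|\le B(M)$. By ($\rho2$) and Lemma~\ref{lem:model} we have $|\rho(N_n)|\ge|n|/3-1$. Together these give
\[
|n|\le3\bigl(2b+B(M)+3\bigr)=A+6b.\qedhere
\]
\end{proof}

\subsection{Twist families}\label{subsec:proofs}

Let $K\cup C$ be an R-link where $K$ is fibered of genus $g\ge1$ and $C$ is unknotted. Let $Y$ be the zero surgery on $K$, and let $X$ be the exterior of $C$ in $Y$. Let $\mu$ and $\lambda$ be the meridian and longitude of $C$. Since $K$ and $C$ have linking number zero, the filling $Y_n$ of $X$ along $\mu+n\lambda$ is the zero surgery on $K_n$.

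By Lemma~\ref{lem:fiber}, the knot $C$ is isotopic in $Y$ to a curve on the fiber $F$, and $\lambda$ is its surface framing. So $Y_n$ is again a bundle with fiber $F$. Its monodromy $\varphi_n$ differs from that of $Y$ by a power of the Dehn twist along this curve.

Let $C_n\subset Y_n$ be the core of the filling solid torus. It is homotopic to $\lambda$. Surgery on $C_n$ with slope $\lambda$ gives $Y(C)$, so $C_n$ is a partner of $K_n$. As a knot in $S^3$ it is unknotted, so Theorem~\ref{thm:GST} shows that
\begin{equation}\label{eq:trivial}
K_n\cup C_n\text{ slides to the unlink.}\tag{$\ast$}
\end{equation}
Let $\Delta_n$ be a cut system given by Proposition~\ref{prop:cut} for the partner $C_n$.

\begin{thmUnique}
For all but finitely many $n$, the closed monodromy of $K_n$ extends over exactly one handlebody.
\end{thmUnique}
\begin{proof}
The monodromy $\varphi_n$ extends over $H(\Delta_n)$. Let $A$ be the constant of Theorem~\ref{thm:filling} for $X$, and assume that $|n|>A+6g$. Suppose that $\varphi_n$ extends over $H$. The manifold $W_H$ has boundary $Y_n$ and is homotopy equivalent to a complex with $g$ two-cells, so $\lambda$ has finite order in $\pi_1(W_H)$. This group is torsion-free, so $C_n$ is null-homotopic in $W_H$. By Corollary~\ref{cor:equal}, $H=H(\Delta_n)$.
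\end{proof}

\begin{thmMain}
For all but finitely many $n$, the knot $K_n$ has Stable Property 2R.
\end{thmMain}
\begin{proof}
Choose $n$ for which the conclusion of Theorem~\ref{thm:unique} holds, and let $J$ be a partner of $K_n$. By Lemma~\ref{lem:fiber} and Proposition~\ref{prop:cut}, the link $K_n\cup J$ is stably equivalent to $K_n\cup\Delta$ for a cut system $\Delta$ such that $\varphi_n$ extends over $H(\Delta)$. Then $H(\Delta)=H(\Delta_n)$, so $\Delta$ and $\Delta_n$ are related by isotopies and slides in $F$. These are isotopies and handleslides of framed links in $Y_n$. By Lemma~\ref{lem:slide}, the link $K_n\cup\Delta$ slides to $K_n\cup\Delta_n$. The latter is stably equivalent to $K_n\cup C_n$, and hence to an unlink by \eqref{eq:trivial}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
We may assume that there is a single $4$-handle. The Euler characteristic then shows that there are two $3$-handles, so the attaching circles of the $2$-handles form an R-link. An R-link determines the closed $4$-manifold up to diffeomorphism \cite{LP}. Handleslides do not change this manifold. Neither does adding a split zero-framed unknot, which adds a cancelling pair of handles of indices $2$ and $3$. An unlink gives $S^4$, so the corollary follows from Theorem~\ref{thm:main}.
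\end{proof}

\section{Genus two}\label{sec:genusTwo}

In section~\ref{subsec:count} we show that in genus two, each handlebody accounts for at most two partners. We apply this to the Kanenobu knots in section~\ref{subsec:kanenobu}.

\subsection{Preliminaries}

We use the handle addition lemma in the following form.

\begin{lem}[\cite{Jaco,CG87}]\label{lem:handle}
Let $Q$ be a compact orientable irreducible $3$-manifold, let $F$ be a compressible component of $\partial Q$, and let $J\subset F$ be an essential simple closed curve that meets every compressing disc for $F$. After a $2$-handle is attached to $Q$ along $J$, the boundary components coming from $F$ are incompressible.
\end{lem}

Let $H$ be a genus two handlebody. By a \textit{disc} we mean an isotopy class of nonseparating properly embedded discs in $H$. Let $\T$ be the graph whose vertices are the pairs and the triples of distinct, pairwise disjoint discs, with an edge joining each triple to each of the three pairs that it contains.

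\begin{thm}[\cite{CM}]\label{thm:tree}
The graph $\T$ is a tree. For each disc $D$, the vertices that contain $D$ span a subtree $\T_D$.
\end{thm}

\subsection{Counting partners}\label{subsec:count}

Let $K$ be a knot whose zero surgery $Y$ is the mapping torus of $\varphi\colon F\to F$, where $F$ has genus two. The next lemma belongs to the analysis of genus two fibered knots in \cite{GST}. We give a proof for completeness.

\begin{lem}\label{lem:disjoint}
If $J\subset F$ is a partner of $K$, then $J$ is nonseparating, is not isotopic to $\varphi(J)$, and can be isotoped off $\varphi(J)$.
\end{lem}
\begin{proof}
The manifold $Y(J)$ contains the surface $F'$ obtained by compressing $F$ along $J$. It consists of one or two tori. Cutting $Y(J)$ along $F'$ gives a manifold $R=Q\cup_FQ'$. Here $Q$ and $Q'$ are compression bodies, each made from a collar of $F$ by attaching one $2$-handle. With a suitable choice of coordinates, the two attaching curves are $J$ and $J'=\varphi(J)$.

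Since $\pi_1(Y(J))$ is free, $F'$ is compressible, so $\partial R$ is compressible in $R$. What follows is symmetric in $J$ and $J'$, so we may assume that the part of $\partial R$ lying in $Q$ is compressible. By Lemma~\ref{lem:handle}, some compressing disc for $F$ in $Q'$ misses $J$. The boundary of any compressing disc in $Q'$ is either isotopic to $J'$, or it bounds a once-punctured torus in which $J'$ is nonseparating. Thus $J$ and $J'$ are disjoint up to isotopy, or they are nonseparating curves in a common once-punctured torus.

Disjoint essential separating curves in genus two are isotopic. So if the lemma fails, one of the following holds:
\begin{enumerate}[itemsep=-0.5ex]
\item[(a)] $J$ and $J'$ are isotopic separating curves;
\item[(b)] $J$ and $J'$ are nonseparating curves in a common once-punctured torus.
\end{enumerate}
In both cases an essential separating curve on $F$ bounds a disc in $Q$ and a disc in $Q'$. The resulting sphere splits $R$ as a connected sum of two copies of $T^2\x[0,1]$ in case (a), and of $T^2\x[0,1]$ and a closed manifold in case (b). In either case $\partial R$ is incompressible, which is a contradiction.
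\end{proof}

\begin{prop}\label{prop:two}
Suppose that $\varphi$ extends over $H$. Call a disc $D$ of $H$ \emph{good} if $D$ and $\varphi(D)$ are distinct and disjoint. There are at most two $\varphi$-orbits of good discs.
\end{prop}
\begin{proof}
We first observe that $\varphi$ preserves no disc and no pair of distinct disjoint discs. Otherwise it would act by a signed permutation matrix on a sublattice of $H_1(F)$ of rank one or two. The characteristic polynomial of such a matrix takes an even value at $1$. But $\det(\varphi_*-1)=\pm1$, because $H_1(Y)\cong\Z$.

The map $\varphi$ acts on $\T$, preserving the two types of vertices. If $D$ is good, then $\T_D$ contains both $x=\{\varphi^{-1}(D),D\}$ and $\varphi(x)$, and so it contains the segment $[x,\varphi(x)]$.

Suppose first that $\varphi$ has a fixed point in $\T$. The fixed set is a subtree that contains no pair, so it is a single triple, and $\varphi$ permutes the three discs of this triple cyclically. The segment $[x,\varphi(x)]$ passes through the fixed set. Hence every good disc belongs to this triple, and there is just one orbit.

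Otherwise $\varphi$ translates along an axis. Let $T_i$ for $i\in\Z$ be the consecutive triples on the axis, indexed so that $\varphi(T_i)=T_{i+k}$ with $k\ge1$. For a disc $D$ that occurs on the axis, the set of $i$ with $D\in T_i$ is an interval, by Theorem~\ref{thm:tree}. Let $\ell(D)$ be its cardinality.

This interval is finite. If it were not, then any finite set of iterates of $D$ would lie in a common triple, so the orbit of $D$ would be finite. Every iterate of $D$ would then belong to every $T_i$. Since $\varphi(D)\ne D$, the pair $\{D,\varphi(D)\}$ would be adjacent to all of the $T_i$, which is impossible in a tree.

Each $T_i$ contains exactly one disc that is not in $T_{i-1}$, and each disc on the axis arises in this way exactly once. So the discs on the axis form $k$ orbits. Counting the discs in $k$ consecutive triples shows that the sum of $\ell$ over these orbits is $3k$. Moreover $\ell\ge2$ on every orbit: the pairs $T_{i-1}\cap T_i$ and $T_i\cap T_{i+1}$ are different, so the new disc of $T_i$ belongs to $T_{i+1}$.

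If $D$ is good, then $[x,\varphi(x)]\subset\T_D$ contains a segment $[y,\varphi(y)]$ of the axis, for some vertex $y$. If $y$ is a triple, this segment contains $k+1$ triples. If $y$ is a pair, the segment contains $k$ triples, and the adjacent triples at its two ends also contain $D$. In both cases $\ell(D)\ge k+1$.

Let $r$ be the number of orbits of good discs. Then $r\le k$ and
\[
r(k+1)+2(k-r)\le3k,
\]
that is, $r(k-1)\le k$. If $k=1$, the first inequality gives $r\le1$. If $k\ge2$, the second gives $r\le2$.
\end{proof}

\begin{thmTwo}
In the setting of Theorem~\ref{thm:main}, suppose that $K$ has genus two. For all but finitely many $n$, there are at most two R-links $K_n\cup J$ with two components, up to isotopy and slides of $J$ over $K_n$.
\end{thmTwo}
\begin{proof}
By Theorem~\ref{thm:unique}, we may assume that $\varphi_n$ extends over a unique handlebody $H$. By Lemma~\ref{lem:fiber} and Proposition~\ref{prop:cut}, every partner of $K_n$ is isotopic in $Y_n$ to a meridian of $H$. By Lemma~\ref{lem:disjoint}, this meridian bounds a good disc. Curves on $F$ in the same $\varphi_n$-orbit are isotopic in $Y_n$. So Proposition~\ref{prop:two} shows that $K_n$ has at most two partners up to isotopy in $Y_n$. Now apply Lemma~\ref{lem:slide}.
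\end{proof}

\subsection{Kanenobu knots}\label{subsec:kanenobu}

We use the following facts about $K_{p,q}$ from \cite{Kan}.
\begin{enumerate}[itemsep=-0.5ex]
\item[(K1)] $K_{p,q}$ is fibered of genus two.
\item[(K2)] Each of the two twist regions lies on a band that exhibits $K_{p,q}$ as a band sum of the two-component unlink. Increasing $p$ or $q$ by one adds a full twist to the corresponding band, with the same handedness in both cases.
\item[(K3)] The Alexander module of $K_{p,q}$ has second elementary ideal $(t^2-3t+1,\;p-q)$.
\end{enumerate}

\begin{thmKan}
For each $q$, the knot $K_{p,q}$ has Property 2R for all but finitely many $p$.
\end{thmKan}
\begin{proof}
Let $Y_{p,q}$ be the zero surgery on $K_{p,q}$, and let $C$ and $C'$ be circles around the two bands. They are unknotted in $S^3$, and by (K2) both are partners of $K_{p,q}$.

We claim that $C$ and $C'$ are not isotopic in $Y_{p,q}$ when $p\ne q$. Suppose that they are. An isotopy preserves the Seifert framing, so surgeries on $C$ and $C'$ with the same coefficient are homeomorphic. By (K2), this gives $Y_{p+1,q}\cong Y_{p,q+1}$. The zero surgery on a knot determines its Alexander module up to the substitution $t\mapsto t^{-1}$. The ring $\Z[t^{\pm1}]/(t^2-3t+1,m)$ has order $m^2$ when $m\ne0$ and is infinite when $m=0$. So (K3) implies that $|p-q+1|=|p-q-1|$. Hence $p=q$, which proves the claim.

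For fixed $q$, the knots $K_{p,q}$ form the twist family of a fibered knot of genus two, by (K1) and (K2). The proof of Theorem~\ref{thm:genusTwo} shows that for all but finitely many $p$, the knot $K_{p,q}$ has at most two partners up to isotopy in $Y_{p,q}$. If also $p\ne q$, these must be $C$ and $C'$. By Lemma~\ref{lem:slide}, every two-component R-link containing $K_{p,q}$ then slides to $K_{p,q}\cup C$ or to $K_{p,q}\cup C'$. Each of these links has an unknotted component, so it slides to the unlink by Theorem~\ref{thm:GST}.
\end{proof}

\end{document}
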